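# The hull of a 2-sheeted torus via extremal discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval and Lawrence showed that the polynomial hull of a 2-sheeted torus of winding number 1 over the circle is covered by attached holomorphic discs and, unless it degenerates, is bounded by a Levi-flat solid torus. We deduce this from the 1-sheeted case by prescribing the critical value of the discs. The argument needs neither surgery nor an analysis of bubbles.

## 0. Introduction

Let $D$ be the open unit disc and $\pi(z,w)=z$. For $K\subset\mathbf C^2$ write $K_z$ for its fiber over $z$ and $K|_D$ for its part over $D$. Consider a smooth torus $M\subset S^1\times\mathbf C$ such that $\pi:M\to S^1$ is a submersion. It is *$n$-sheeted* if its fibers have $n$ components. Adding the discs bounded by these curves gives a solid torus $Y$, the *vertical filling* of $M$. The two sets have the same polynomial hull $\hat Y$, and the problem is to describe $\hat Y|_D$.

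For $n=1$, Forstnerič [4] and Słodkowski [6] proved that $\hat Y|_D$ is covered by holomorphic graphs *attached* to $M$, that is, with boundary in $M$.

For $n=2$, write $Y_{\xi^2}=E_\xi\cup E_{-\xi}$, where the closed disc $E_\xi$ varies smoothly with $\xi\in S^1$, and pick $\alpha(\xi)\in E_\xi$ continuously. The *winding number* $w(M)$ is that of $\alpha(\xi)-\alpha(-\xi)$. A *2-sheeted disc* is a smooth map $f:\overline D\to\mathbf C^2$, holomorphic in $D$, whose first component is a Blaschke product of degree 2. The following result is due to Duval and Lawrence [3], after a special case by Whittlesey [8].

**Theorem.** *Suppose that $M$ is 2-sheeted and $w(M)=1$. Then every point of $\hat Y|_D$ lies on a 2-sheeted disc attached to $M$. If $\hat Y|_D$ is neither empty nor a single such disc, then its boundary in $D\times\mathbf C$, completed by $M$, is a smooth Levi-flat solid torus with boundary $M$, foliated by such discs.*

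The proof in [3] fills a pinched 1-sheeted torus, performs a surgery on two of its discs, and deforms the result back to $M$. A second deformation treats the interior of the hull. It relies on the 1-sheeted theorem, on area bounds coming from rational convexity, on Gromov compactness and on boundary intersection numbers.

Of these four tools we keep only the first. Fixing the critical value $a$ of the Blaschke product makes the problem 1-sheeted. We put $M$ in a family of nested tori and take, for each $a$, the disc attached to the smallest possible torus. These discs are pairwise disjoint and fill an open set. By the Oka principle, it then suffices to find *one* of them outside $\hat Y$. We write such a disc down directly. It is nearly vertical over $z=1$, where it passes between the two components of $Y_1$, and everywhere else it is too far out to meet the hull.

In the model $|w^2-z|=t<1$ of [3], the disc with critical value $a$ is $w^2=z-a$, and the hull is the union of these discs for $|a|\le t$. Formula (4) below is the general form of this picture.

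Several ingredients are borrowed. For fixed $a$, the extremal problem and its winding number criterion are those of Helton and Marshall [5]. The linearization follows [4], and smooth dependence of extremals on a parameter appears in [9]. Pulling back to a fixed branched cover is used by Černe [1]. Our disjointness argument is a variant of the uniqueness argument of [3], and sweeping with the Oka principle also comes from there. What we add is the parametrization by the critical value and the explicit disc which replaces the surgery.

## 1. Background

Throughout, $M$ is 2-sheeted with $w(M)=1$, and smooth means $C^\infty$.

### a) Polynomial hull

Let $K\subset S^1\times\mathbf C$ be compact. We recall three standard facts (see [7]).

**Fibers over the circle.** *If the fibers of $K$ have connected complements, then $\hat K\cap(S^1\times\mathbf C)=K$.* To see this over $z_0$, multiply a polynomial in $w$ given by Runge's theorem by a high power of $(1+\bar z_0z)/2$.

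**No isolated part.** *An open and closed subset of $\hat K$ which misses $K$ is empty.* Indeed, by the Oka–Weil theorem, its characteristic function is a uniform limit of polynomials on $\hat K$.

**Oka principle.** *Let $(P_a)$ be a continuous family in the closure of the polynomials in $C(\hat K)$, indexed by a connected space. Suppose that no $P_a$ has a zero on $K$. If one of them has no zero on $\hat K$, then none has.*

Indeed, if $P_a$ has no zero on $\hat K$, then $1/P_a$ is a limit of polynomials by Oka–Weil, so $\min_{\hat K}|P_a|=\min_K|P_a|$. Hence the open set of such $a$ is also closed.

**The 1-sheeted case.** We use the following theorem ([4], [6]; see also [5], and [2] for boundary regularity).

*Let $Z$ be the vertical filling of a smooth 1-sheeted torus $N$. Every point of $\hat Z|_D$ lies on the graph of a function $g$, holomorphic in $D$ and smooth on $\overline D$, such that $g(\zeta)\in N_\zeta$ for all $\zeta\in S^1$.*

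### b) Nested tori

Choose $\alpha$ smooth, with $\alpha(\xi)$ in the interior of $E_\xi$, and constant on some arc.

**Normal form.** *There is a diffeomorphism $(z,w)\mapsto(z,\Phi_z(w))$ of $S^1\times\mathbf C$, compactly supported and isotopic to the identity among such maps, for which*
$$\Phi_{\xi^2}(\alpha(\xi))=\xi,\qquad \Phi_{\xi^2}(E_\xi)=\{|w-\xi|\le\tfrac12|w+\xi|\}.$$

By fiberwise isotopy extension, it suffices to deform the pointed discs $(E_\xi,\alpha(\xi))$ into these, keeping the discs of indices $\xi$ and $-\xi$ disjoint. First shrink $E_\xi$ to a small round disc centered at $\alpha(\xi)$. Since $w(M)=1$, splitting $\alpha$ into even and odd parts gives $\alpha(\xi)=\beta(\xi^2)+\xi e^{\gamma(\xi^2)}$ with $\beta,\gamma$ smooth. Move the centers along $\tau\beta(\xi^2)+\xi e^{\tau\gamma(\xi^2)}$, with $\tau$ going from 1 to 0. Finally enlarge each disc inside the half-plane $\operatorname{Re}(\bar\xi w)>0$.

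**Levels.** Let $H_\xi$ be the preimage of this half-plane under $\Phi_{\xi^2}$. Then $H_\xi\cap H_{-\xi}=\emptyset$. For $w\in H_\xi$ put
$$\rho(\xi^2,w)=\chi_\xi\left(\left|\frac{\Phi_{\xi^2}(w)-\xi}{\Phi_{\xi^2}(w)+\xi}\right|\right)\in[0,1).$$
Here $(\chi_\xi)$ is a smooth family of increasing diffeomorphisms of $[0,1]$ fixing $\frac12$, to be chosen in §2 a).

Put $M^t=\{\rho=t\}$, $Y^t=\{\rho\le t\}$ and $E^t_\xi=Y^t_{\xi^2}\cap H_\xi$. For $0<t<1$, the set $M^t$ is a 2-sheeted torus with vertical filling $Y^t$, and $M^{1/2}=M$.

### c) Holomorphic discs

For $a\in D$ put
$$B_a(\zeta)=\frac{\zeta^2+a}{1+\bar a\zeta^2}\quad(\zeta\in\overline D),\qquad \xi_a(\zeta)=\frac{\zeta+a\bar\zeta}{|\zeta+a\bar\zeta|}\quad(\zeta\in S^1).$$
Then $B_a$ is a Blaschke product with critical value $a$, and $\xi_a$ is an odd, orientation preserving diffeomorphism of $S^1$ with $\xi_a^2=B_a$.

An *$a$-disc* is a map $f=(B_a,g)$, where $g$ is holomorphic in $D$, Hölder continuous on $\overline D$, and $g(\zeta)\in H_{\xi_a(\zeta)}$ on $S^1$. Its *level* is $\max_{S^1}\rho\circ f$. Its image is the zero set in $\overline D\times\mathbf C$ of its *equation* $P$, defined by
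$$P(B_a(\zeta),w)=(w-g(\zeta))(w-g(-\zeta)).$$
This is a polynomial in $w$ with coefficients in the disc algebra.

**Winding.** Two continuous functions $u,v$ on $S^1$ with $u(\zeta),v(\zeta)\in H_{\xi_a(\zeta)}$ can be deformed to $\alpha\circ\xi_a$ among such functions. Hence
$$u(\zeta)-v(-\zeta)\ \text{ has no zero on } S^1\text{ and has winding number }1.\tag{1}$$
For an $a$-disc, $g(\zeta)-g(-\zeta)$ therefore vanishes only at $0$, and to first order. So $g'(0)\neq0$, the map $f$ is injective, and $a$ is the only point over which its image has a single point.

**Pull-back.** Put $Z_a^t=\{(\zeta,w):\zeta\in S^1,\ w\in E^t_{\xi_a(\zeta)}\}$. For $0<t<1$ this is the vertical filling of a 1-sheeted torus. The 1-sheeted case gives:
$$\text{if }(\zeta_0,w_0)\in\hat Z_a^t|_D,\text{ there is a smooth }a\text{-disc attached to }M^t\text{ with }g(\zeta_0)=w_0.\tag{2}$$

**Index.** Let $f$ be an $a$-disc attached to $M^t$, with $0<t<1$. Then $\nu=\rho_{\bar w}\circ f$ is an outward normal to $E^t_{\xi_a}$ at $g$. The *index* $\kappa(f)$ is the winding number of $\nu$.

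It is also the winding number of $g-\alpha\circ\xi_a$. Indeed $g+\epsilon\nu$ lies outside $E^t_{\xi_a}$ for small $\epsilon>0$, so $g+\epsilon\nu-u$ has the same winding number for all continuous sections $u$ of $E^t_{\xi_a}$. Compare $u=g$ and $u=\alpha\circ\xi_a$.

**Factorization.** If $q$ is a Hölder function on $S^1$ without zeros, of winding number $k$, then
$$p\,q=\zeta^ke^h\quad\text{on }S^1,\qquad\text{with }p>0\text{ and }h\text{ holomorphic in }D.\tag{3}$$
It suffices to take $\operatorname{Im}h=\arg(\zeta^{-k}q)$. By Privalov's theorem $p$ and $h$ are Hölder, and they are smooth if $q$ is.

## 2. Proof of the theorem

Call an $a$-disc *extremal* if it is attached to some $M^t$, $0<t<1$, and has negative index. We first construct an extremal disc which misses $\hat Y$, then describe all extremal discs, and finally read off the hull.

### a) A disc outside the hull

**Construction.** Take $R>3$ such that $\Phi_z(w)=w$ for $|w|\ge R$. Then $Y$, and hence $\hat Y$, lies in $\{|w|\le R\}$.

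Let $V$ be the filled ellipse with vertices $\pm\frac14$ and $\pm2iR$. It misses $\Phi_1(Y_1)$, which consists of the round discs with diameters $\pm[\frac13,3]$. Let $g:\overline D\to\Phi_1^{-1}(V)$ be a Riemann map with $g(\pm i)=\pm2iR$. It is smooth up to the boundary. Our disc is
$$f=(B_s,g),\qquad s<1\text{ real and close to }1.$$

**It misses the hull.** The compact set $\{1\}\times g(\overline D)$ misses $\hat Y$, because the fiber of $\hat Y$ over $1$ is $Y_1$. As $s\to1$, we have $B_s\to1$ uniformly on compact subsets of $\overline D\setminus\{\pm i\}$, in particular on $\{|g|\le R\}$. So $f$ sends this set outside $\hat Y$ for $s$ close to 1. It sends the rest of $\overline D$ into $\{|w|>R\}$. Thus $f(\overline D)\cap\hat Y=\emptyset$.

**It is extremal.** For $\zeta=x+iy\in S^1$ put $G=\Phi_1(g)$ and $G_s=\Phi_{B_s}(g)$. Since $G$ runs counterclockwise around $\partial V$, its real part has the sign of $x$. Note also that $\xi_s$ is the direction of $(1+s)x+i(1-s)y$.

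Fix a union $I$ of two small open arcs around $\pm i$, on which $\operatorname{Im}G$ has the sign of $y$ and modulus greater than $R$. On $I$ we have $G_s=g=G$. So $G_s$ and $\xi_s$ lie in the same closed quadrant, off the real axis, and
$$\operatorname{Re}(\bar\xi_sG_s)>0,\qquad y\operatorname{Im}(G_s-\xi_s)>0\qquad\text{on }I.$$
Off $I$, we have $G_s\to G$ and $\xi_s\to\operatorname{sgn}x$ uniformly, and $0<|\operatorname{Re}G|\le\frac14$. So for $s$ close to 1,
$$\operatorname{Re}(\bar\xi_sG_s)>0,\qquad x\operatorname{Re}(G_s-\xi_s)<0\qquad\text{on }S^1\setminus I.$$

Fix such an $s$. The inequalities on the left say that $f$ is an $s$-disc. Those on the right show that the segment from $G_s-\xi_s$ to $-\bar\zeta=-x+iy$ avoids $0$. So $G_s-\xi_s$ has winding number $-1$. The isotopy from $\Phi$ to the identity shows that $g-\alpha\circ\xi_s$ has winding number $-1$ too.

Since $f$ misses $Y$, the smooth function $|G_s-\xi_s|/|G_s+\xi_s|$ has values in $(\frac12,1)$. We now choose the family $\chi$ so that $\chi_{\xi_s(\zeta)}$ sends its value at $\zeta$ to $\frac34$. Then $f$ is attached to $M^{3/4}$ and has index $-1$.

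### b) Extremal discs

**Disjointness.** *Let $f$ be an extremal $a$-disc of level $t$, and let $\tilde f\ne f$ be a $b$-disc of level at most $t$. Then $\kappa(f)=-1$, the sets $f(D)$ and $\tilde f(D)$ are disjoint, and $b\neq a$.*

Write $f=(B_a,g)$, $\tilde f=(B_b,\tilde g)$ and $\kappa=\kappa(f)$. Let $\tilde P$ be the equation of $\tilde f$. On $S^1$ put $u=\tilde g\circ\xi_b^{-1}\circ\xi_a$, which is a section of $E^t_{\xi_a}$. There we have
$$\tilde P\circ f=(g-u)\,d,\qquad d(\zeta)=g(\zeta)-u(-\zeta).$$
By (1) and (3) we may write $p\,\nu d=\zeta^{\kappa+1}e^h$. Since $\kappa<0$, the function
$$S=\zeta^{-\kappa-1}e^{-h}\,\tilde P\circ f$$
belongs to the disc algebra. On $S^1$ it satisfies
$$S+\epsilon=\frac{g+\epsilon p\nu-u}{p\nu}.$$
For small $\epsilon>0$ the point $g+\epsilon p\nu$ lies outside $E^t_{\xi_a}$. Deforming $u$ to $g$ among sections of $E^t_{\xi_a}$ therefore deforms the right side to the constant $\epsilon$ through functions without zeros. By the argument principle $S+\epsilon$ has no zero in $D$. By Hurwitz's theorem, either $S\equiv0$ or $S$ has no zero in $D$.

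If $S\equiv0$, then $u=g$. The two discs have the same equation over $S^1$, hence over $\overline D$, so they have the same image. This forces $a=b$ and then $f=\tilde f$, which is excluded.

So $S$ has no zero in $D$. This means that $\kappa=-1$ and $f(D)\cap\tilde f(D)=\emptyset$. Finally, if $b=a$, then by (1) the holomorphic function $g(\zeta)-\tilde g(-\zeta)$ would vanish in $D$, and the discs would meet.

**Compactness.** Let $A$ be the set of $a\in D$ for which an $a$-disc exists, and let $m(a)$ be the infimum of the levels of $a$-discs. We have $s\in A$. Moving $a$ with $g$ fixed shows that $A$ is open and $m$ is upper semicontinuous.

Moreover $m>0$. Otherwise some $\alpha\circ\xi_a$ would be a uniform limit of functions of the disc algebra. Being constant on an arc, it would be constant, whereas $\alpha(\xi)\neq\alpha(-\xi)$.

*Let $f_n=(B_{a_n},g_n)$ be $a_n$-discs whose levels tend to $t<1$. Along a subsequence, $a_n$ tends to some $a\in A$ with $m(a)\le t$, and $g_n$ tends locally uniformly in $D$ to a function whose graph lies in $\hat Z_a^t$.*

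Indeed, all these discs lie in $\hat Y^{t'}$ for some $t'<1$. Write $a_n=|a_n|\eta_n^2$ with $\eta_n\in S^1$. The arc $f_n([-\eta_n,\eta_n])$ lies over the segment $[a_n,\eta_n^2]$. Since $\xi_{a_n}(\pm\eta_n)=\pm\eta_n$, it joins $E^{t'}_{\eta_n}$ to $E^{t'}_{-\eta_n}$. If $|a_n|\to1$, a Hausdorff limit of these arcs would be a connected subset of a fiber of $Y^{t'}$ meeting both of its components (§1 a)). This is absurd.

So we may assume that $a_n\to a\in D$ and, by Montel's theorem, that $g_n\to g$. The graphs of $g_n|_{S^1}$ accumulate only on $Z_a^t$. By the maximum principle the graph of $g$ lies in $\hat Z_a^t$. Applying (2) at the levels above $t$ gives $a\in A$ and $m(a)\le t$.

**Existence.** *For each $a\in A$ there is exactly one extremal $a$-disc $f_a=(B_a,g_a)$. It is smooth, its level is $m(a)$, and $\hat Z_a^{m(a)}|_D$ is the graph of $g_a$.*

Uniqueness follows from disjointness. Compactness, applied to a minimizing sequence, shows that $\hat Z_a^{m(a)}|_D$ is not empty. By (2) this set is covered by graphs of functions $g$ such that $(B_a,g)$ is a smooth $a$-disc attached to $M^{m(a)}$.

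Each of these discs is extremal. For if its index $\kappa$ were nonnegative, we could write $p\nu=\zeta^\kappa e^h$, and $g-\epsilon\zeta^\kappa e^h$ would define an $a$-disc of level less than $m(a)$. So they all coincide.

**Continuity.** *The function $m$ is continuous, and $\{m\le t\}$ is compact for $t<1$. The map $F(a,\zeta)=f_a(\zeta)$ is a homeomorphism from $A\times D$ onto an open subset of $D\times\mathbf C$.*

Suppose that $m(a_n)\to t<1$, and apply compactness to the discs $f_{a_n}$. Along a subsequence, $a_n\to a\in A$ with $m(a)\le t$. Upper semicontinuity forces $m(a)=t$, so the limit of $g_{a_n}$ can only be $g_a$. This proves the compactness of the sublevel sets and the continuity of $m$ and $F$. By disjointness $F$ is injective, so it is open by invariance of domain.

**Smoothness.** *The set $A^*=\{a\in A:\kappa(f_a)=-1\}$ is open, $m$ is a smooth submersion on $A^*$, and $F$ is a smooth embedding of $A^*\times\overline D$.*

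Let $a\in A^*$ and $k\ge1$. Near $(a,g_a,m(a))$, consider the equation
$$\rho(B_b,g)-t=0\quad\text{on }S^1,$$
with parameter $b$ and unknowns $(g,t)$, where $g$ is holomorphic of class $C^{k,1/2}(\overline D)$. Its left side is a smooth map into $C^{k,1/2}(S^1,\mathbf R)$. By (3), write $2p\bar\nu=\zeta e^h$. The linearized equation $2\operatorname{Re}(\bar\nu u)-\tau=\varphi$ becomes
$$\operatorname{Re}(\zeta e^hu)=p(\varphi+\tau).$$
It has exactly one solution $(u,\tau)$: the real number $\tau$ must give the right side mean zero, and the Schwarz formula then determines $u$.

The implicit function theorem gives solutions depending smoothly on $b$. They have index $-1$, so they equal $(g_b,m(b))$ by uniqueness. Thus $A^*$ is open. Since $k$ is arbitrary, $m$ is smooth on $A^*$ and $F$ is smooth on $A^*\times\overline D$.

Next let $\partial_v$ denote the real derivative in $a$ along $v\in\mathbf C\setminus\{0\}$. Consider the function
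$$J=\det(\partial_\zeta F,\partial_vF)=B_a'\,\partial_vg_a-g_a'\,\partial_vB_a,$$
which is holomorphic in $\zeta$. We have $J(0)=-g_a'(0)v$. Since $B_a'/\zeta$ has no zero on $\overline D$, the function $L=\zeta e^hJ/B_a'$ is holomorphic, and $L(0)=\lambda v$ with $\lambda\neq0$ independent of $v$.

At $\zeta\in S^1$, let $c$ be the tangent vector to $S^1$ such that $\partial_vB_a+cB_a'=0$. Then $dF(v,c)=(0,J/B_a')$. Differentiating the identity $\rho\circ F=m$, valid on $A^*\times S^1$, gives $2\operatorname{Re}(\bar\nu J/B_a')=dm(v)$. In other words,
$$\operatorname{Re}L=p\,dm(v)\quad\text{on }S^1.$$
If $dm(v)\neq0$, then $\operatorname{Re}L$ has no zero on $\overline D$. If $dm(v)=0$, then $L$ is the constant $\lambda v$, which must be imaginary. The second case cannot occur for all $v$, so $dm\ne0$. In both cases $J$ has no zero on $\overline D$, so $dF$ is invertible.

As $F$ sends boundary to boundary, it is a local diffeomorphism from $A^*\times\overline D$ to $\overline D\times\mathbf C$. It is also injective. Otherwise two disjoint open sets would have overlapping images, and these would overlap over $D$, where $F$ is injective.

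**Fillings.** The function $m$ attains its minimum $t_0$ at some point $a_0$. This point is not in $A^*$, where $m$ is a submersion. By disjointness, no disc other than $f_{a_0}$ has level at most $t_0$. Disjointness applied to $f_a$ and $f_{a_0}$ then gives $A^*=A\setminus\{a_0\}$.

Thus $m:A^*\to(t_0,1)$ is a proper submersion, hence a locally trivial fibration. Let $C_t$ be its fiber. The map $F$ embeds the closed surface $C_t\times S^1$ in the connected surface $M^t$. So it is onto, and $C_t$ is a single circle. Consequently, for $t_0<t<1$,
$$\Sigma^t=F(C_t\times\overline D)$$
is a smooth solid torus with boundary $M^t$. It is foliated by 2-sheeted discs attached to $M^t$, hence Levi-flat.

### c) The hull

We claim that
$$\hat Y|_D=F\big(\{m\le\tfrac12\}\times D\big).\tag{4}$$
The right side lies in the hull by the maximum principle. We prove the other inclusion.

**Sweeping.** The disc of §2 a) is $f_s$ by uniqueness. So $s\in A^*$ and $t_0<m(s)=\frac34$. The set $\{a\in A^*:m(a)>\frac12\}$ is an annulus containing $s$. On it, the equations of the discs $f_a$ vary continuously and have no zero on $Y$. Since $f_s$ misses $\hat Y$, all these discs miss $\hat Y$ by the Oka principle. In particular $\Sigma=\Sigma^{3/4}$ misses $\hat Y$.

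**Trapping.** Let $U$ be the component of $(\overline D\times\mathbf C)\setminus\Sigma$ containing the connected set $\{\rho<\frac34\}$. It contains $Y$ and $f_{a_0}(\overline D)$. Since the hull has no isolated part, $\hat Y\subset U$.

The set $W=F(\{m<\frac34\}\times D)$ is open. It is also closed in $(D\times\mathbf C)\setminus\Sigma$, because $\{m\le\frac34\}$ is compact. Now $U|_D$ is connected, being the interior of a connected manifold with boundary, and it meets $W$ along $f_{a_0}(D)$. So $\hat Y|_D\subset W$.

In view of the sweeping, $\hat Y|_D$ is contained in the union of $f_{a_0}(D)$ and the right side of (4). This proves (4) if $t_0\le\frac12$. If $t_0>\frac12$, then $\hat Y$ lies in the union of the disjoint compact sets $Y$ and $f_{a_0}(\overline D)$. Having no isolated part, it equals $Y$, and both sides of (4) are empty.

**Boundary of the hull.** By (4), the set $\hat Y|_D$ is empty if $t_0>\frac12$, and it is the single disc $f_{a_0}(D)$, attached to $M$, if $t_0=\frac12$. If $t_0<\frac12$, the boundary of the compact set $\{m\le\frac12\}$ is $C_{1/2}$. Since $F$ maps $A\times D$ homeomorphically onto an open set, the boundary of $\hat Y|_D$ in $D\times\mathbf C$ is $\Sigma^{1/2}|_D$. So $\Sigma^{1/2}$ is the required Levi-flat solid torus.

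**Rest of the hull.** By (4), any point of $\hat Y|_D$ can be written $f_a(\zeta_0)$ with $m(a)\le\frac12$. Then $(\zeta_0,g_a(\zeta_0))\in\hat Z_a^{1/2}$, and (2) gives a 2-sheeted disc attached to $M$ through $f_a(\zeta_0)$. This completes the proof. ∎
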